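# A rebate proof of the sum-of-squares criterion for null bankruptcy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Agrawal and Ramdas proved that a gambler in a fair, bounded, non-degenerate game goes bankrupt exactly when the squared bet fractions have infinite sum or an all-in bet is lost. We give a half-page proof. Pay the gambler a rebate proportional to the square of each bet. A small rebate keeps wealth bounded above, and a unit rebate keeps it bounded away from zero. One pathwise identity then gives both directions. The only limit theorem used is the convergence of nonnegative supermartingales. We also give short deductions of bankruptcy for the Krichevsky–Trofimov, GRAPA, aGRAPA, hedged and mixture strategies.

## 1. The theorem and earlier proofs

Let $X_1,X_2,\dots$ be i.i.d. on $[0,1]$ with mean $m$ and variance $\sigma^2>0$, so that $0<m<1$. Put

$$
Y_n=X_n-m,\qquad I=\Big[-\frac1{1-m},\frac1m\Big],\qquad L=\max_{\lambda\in I}|\lambda|.
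$$

Then $|Y_n|\le1$, and $0\le 1+\lambda Y_n\le 1+L$ for every $\lambda\in I$. A *strategy* is a predictable $I$-valued sequence $(\lambda_n)$, meaning that $\lambda_n$ is determined by $X_1,\dots,X_{n-1}$. Its *wealth* is

$$
W_n=\prod_{k=1}^n(1+\lambda_kY_k).
$$

**Theorem 1** (Wang, Agrawal and Ramdas [1, Theorem 2.1]). *For every strategy, $W_n$ converges almost surely to a finite limit $W_\infty$. Up to a null set,*

$$
\{W_\infty=0\}=\Big\{\sum_n\lambda_n^2=\infty\Big\}\cup\bigcup_n\{\lambda_nY_n=-1\}.
$$

### Previously known arguments

**The original proof.** The proof in [1] compares $\log W_n$ with the martingale $\sum_{k\le n}\lambda_kY_k$. Besides supermartingale convergence, it quotes three theorems about martingales, applied there with bounded increments:

- Infinite predictable variation forces divergence.
- Divergence forces unbounded oscillation.
- Finite predictable variation forces convergence.

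**Stochastic exponentials.** General criteria for a stochastic exponential to tend to zero go back to Jacod [2]. The simplest proof I know in this literature is that of Schilling and Vondraček [3, Lemma 2.1]. In our notation, they compare $W_n$ with the wealth of the half bet $\lambda_n/2$ for one direction, and with that of the opposite bet $-\lambda_n$ for the other. When $|\lambda_nY_n|<1$ for all $n$, this gives

$$
\{W_\infty=0\}=\Big\{\sum_n\lambda_n^2Y_n^2=\infty\Big\}.
$$

Two more steps are needed to reach Theorem 1. Large bets need separate treatment, because $-\lambda_n$ may lie outside $I$. One must also pass from $\sum\lambda_n^2Y_n^2$ to $\sum\lambda_n^2$, using the conditional Borel–Cantelli theorem.

Chikvinidze [4] treats general jumps by separating small jumps from large ones and quoting compensator theorems. A sufficient condition in terms of $\sum\lambda_n^2Y_n^2$ also follows from [5, Lemma 33], as noted in [1].

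**Square roots.** Kakutani's method [6], [7, Chapter 14] normalizes the square root of each factor by its mean. It adapts readily to show that $\sum\lambda_n^2=\infty$ forces bankruptcy. Its textbook converse uses independent factors and a zero–one law, so predictable bets require a further argument.

### What is new

The theorem is not new. The contribution is a proof through the *rebated wealth*

$$
Z_n(r)=\prod_{k=1}^n\big(1+\lambda_kY_k+r\lambda_k^2\big),\qquad r>0.
$$

The use of a square root is Kakutani's idea. Comparison with auxiliary convergent products is the method of [3]. To my knowledge, what is new here is the additive rebate and the use of inequality (1) and identity (3) below. They simplify the proof in three ways.

1. Both directions follow from the same identity and the same series.
2. The rebate involves $\lambda_k^2$ itself. No quadratic-variation theorem or Borel–Cantelli theorem is needed.
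3. The inequalities hold on all of $I$, including its endpoints. There is no truncation, stopping time or Taylor expansion.

## 2. Proof of Theorem 1

We use two standard facts.

- A nonnegative supermartingale converges almost surely to a finite limit (Doob; see [7, Chapter 11]).
- For $a_k\ge0$, the product $\prod(1+a_k)$ is finite exactly when $\sum a_k$ is finite. Indeed, $1+\sum a_k\le\prod(1+a_k)\le\exp\sum a_k$.

**Step 1: two one-round inequalities.** Put $c=\sigma^2/(2+L)^2\in(0,1)$. Fix $\lambda\in I$ and write $Y=Y_1$.

Since $|Y|\le1$, the two numbers $1+\lambda^2\pm\lambda Y$ are positive. Their product is $(1+\lambda^2)^2-\lambda^2Y^2\ge1+\lambda^2$. Hence

$$
\mathbb E\,\frac1{1+\lambda Y+\lambda^2}\le\mathbb E\,\frac{1-\lambda Y+\lambda^2}{1+\lambda^2}=1. \tag{1}
$$

Next, $U=1+\lambda Y+c\lambda^2$ lies in $[0,(1+L)^2]$ and satisfies $\mathbb E(U-1)^2\ge\operatorname{Var}U=\sigma^2\lambda^2$. Hence

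$$
2\,\mathbb E\sqrt U=\mathbb E\Big[1+U-\frac{(U-1)^2}{(1+\sqrt U)^2}\Big]\le2+c\lambda^2-\frac{\sigma^2\lambda^2}{(2+L)^2}=2. \tag{2}
$$

Given the past, $\lambda_n$ is a constant and $Y_n$ has the law of $Y$. By $\mathbb EY=0$, (1) and (2), the processes $W_n$, $1/Z_n(1)$ and $\sqrt{Z_n(c)}$ are therefore nonnegative supermartingales. So, almost surely,

$$
W_n\to W_\infty<\infty,\qquad \inf_nZ_n(1)>0,\qquad\sup_nZ_n(c)<\infty .
$$

**Step 2: remove the rebate.** Fix a path with these three properties. If some $\lambda_kY_k=-1$, then $W_\infty=0$. Otherwise, for every $r>0$,

$$
Z_n(r)=W_n\prod_{k=1}^n\Big(1+\frac{r\lambda_k^2}{1+\lambda_kY_k}\Big). \tag{3}
$$

If $\sum\lambda_k^2=\infty$, the product in (3) tends to infinity, because the denominators are at most $1+L$. Taking $r=c$ gives $W_\infty=0$.

If $\sum\lambda_k^2<\infty$, the product in (3) stays bounded, because the denominators tend to $1$. Taking $r=1$ gives $W_\infty>0$. ∎

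**Remarks.**

(a) The rebate is what makes the reciprocal usable for every bet. Without it, $\mathbb E[1/(1+\lambda Y)]$ can be infinite, as when $X_1$ is uniform and $\lambda=2$.

(b) Independence was used only to compute two conditional moments. With conditional expectations in (1) and (2), the same proof covers any adapted $[0,1]$-valued sequence with conditional mean $m$ and conditional variance at least a constant $\sigma^2>0$.

## 3. Bankruptcy of the standard strategies

The proof of Theorem 1 is complete. This section recovers its main applications in [1]. The separate results of [1] on limit distributions, improvability and sub-Gaussian tests are not treated here.

### 3.1 A divergence lemma

For positive constants $a_n$, write $\xi_n=\Omega_p(a_n)$ if for every $\varepsilon>0$ there is a $\delta>0$ such that $\mathbb P(|\xi_n|\ge\delta a_n)\ge1-\varepsilon$ for all large $n$.

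The case $a_n=1/n$ of the next lemma is [1, Theorem 2.2]. The argument is essentially that of Matsumoto and Yano [8, Proposition 3.2], who adapt Xue's proof of Jeulin's lemma.

**Lemma 2.** *If $\xi_n\ge0$, $\xi_n=\Omega_p(a_n)$ and $\sum a_n=\infty$, then $\sum\xi_n=\infty$ almost surely.*

*Proof.* Otherwise $B=\{\sum\xi_n\le K\}$ has probability $2\varepsilon>0$ for some finite $K$. Choose $\delta>0$ and $N$ such that $\mathbb P(\xi_n\ge\delta a_n)\ge1-\varepsilon$ for $n\ge N$. Each of these events meets $B$ in probability at least $\varepsilon$. This gives the contradiction

$$
K\ge\sum_{n\ge N}\mathbb E[\xi_n\mathbf 1_B]\ge\varepsilon\delta\sum_{n\ge N}a_n=\infty. \qquad ∎
$$

Write $\bar Y_n=(Y_1+\dots+Y_n)/n$. By the central limit theorem, $\bar Y_n^2=\Omega_p(1/n)$. Therefore

$$
\sum_n\bar Y_n^2=\infty\quad\text{almost surely.} \tag{4}
$$

### 3.2 Plug-in and hedged strategies

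To *clip* a bet is to project it onto a fixed closed subinterval of $I$ with $0$ in its interior. A clipped bet has absolute value at least $\min(|\lambda|,b)$ for a fixed $b>0$. Clipping therefore preserves divergence of the sum of squares.

The following strategies are those considered in [1]. The last three are due to Waudby-Smith and Ramdas [9].

**Corollary 3.** *The wealth of each of these strategies tends to zero almost surely.*

1. *Krichevsky–Trofimov: $\lambda_{n+1}=(\tfrac12+n\bar Y_n)/(C(n+1))$ with $C>0$, clipped if necessary.*
2. *GRAPA: $\lambda_{n+1}$ maximizes $\prod_{k\le n}(1+\lambda Y_k)$ over $\lambda\in I$.*
3. *aGRAPA: $\lambda_{n+1}=\bar Y_n/(\hat\sigma_n^2+\bar Y_n^2)$, clipped. Here $\hat\sigma_n^2\le1$ is the sample variance, and $0/0=0$.*
4. *Hedging: the average of the two wealth processes with clipped bets*
$$
\pm\sqrt{\frac{2\log(2/\alpha)}{\hat\sigma_{n-1}^2\,n\log(n+1)}},
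$$
*where $0<\alpha<1$ and $\hat\sigma_n^2$ is a positive consistent estimator of $\sigma^2$ based on $X_1,\dots,X_n$.*

*Proof.* By Theorem 1, it suffices to show that the unclipped bets almost surely have infinite sum of squares.

In case 1, $|\bar Y_n|\le2C|\lambda_{n+1}|+1/(2n)$, so (4) applies.

In cases 2 and 3, we claim that

$$
|\bar Y_n|\le2|\lambda_{n+1}|, \tag{5}
$$

so that (4) applies again. In case 3 this holds because the denominator is at most $2$.

In case 2, write $\lambda=\lambda_{n+1}$. If $|\lambda|\ge1/2$, then (5) follows from $|\bar Y_n|\le1$. Otherwise $\lambda$ is interior to $I$ and every factor $1+\lambda Y_k$ is at least $1/2$. The first-order condition $\sum_{k\le n}Y_k/(1+\lambda Y_k)=0$ then gives

$$
|\bar Y_n|=\frac{|\lambda|}{n}\sum_{k\le n}\frac{Y_k^2}{1+\lambda Y_k}\le2|\lambda|.
$$

In case 4, apply Lemma 2 to the squared bets with $a_n=1/(n\log(n+1))$. ∎

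For the purpose of proving bankruptcy, the deterministic inequality (5) replaces the almost sure Bahadur expansion used for GRAPA in [1].

### 3.3 Mixtures

Let $W_n^\lambda$ be the wealth of the constant bet $\lambda$. The next result is the no-cash criterion [1, Theorem 3.1], proved there with the law of the iterated logarithm. It shows in particular that the universal portfolio and Robbins mixtures go bankrupt, since they have no atom at zero.

**Corollary 4.** *For every probability measure $\pi$ on $I$,*

$$
\int W_n^\lambda\,\pi(d\lambda)\longrightarrow\pi(\{0\})\quad\text{almost surely.}
$$

*Proof.* Since $W_n^0=1$, we must show that the nonnegative martingale $R_n=\int_{\lambda\ne0}W_n^\lambda\,\pi(d\lambda)$ has limit $R_\infty=0$.

Fix $\varepsilon\in(0,1)$. Theorem 1 gives $W_n^{\varepsilon}\to0$ and $W_n^{-\varepsilon}\to0$ almost surely. For $\lambda\in I$ with $\lambda\ge\varepsilon$, Bernoulli's inequality gives

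$$
0\le1+\lambda Y_k\le(1+\varepsilon Y_k)^{\lambda/\varepsilon}.
$$

Thus $W_n^\lambda\le(W_n^\varepsilon)^{\lambda/\varepsilon}\le W_n^\varepsilon$ once $W_n^\varepsilon\le1$. The same argument applies to $\lambda\le-\varepsilon$.

Almost surely, then, $W_n^\lambda\to0$ uniformly on $|\lambda|\ge\varepsilon$. By Fatou's lemma,

$$
\mathbb ER_\infty\le\liminf_n\,\mathbb E\int_{0<|\lambda|<\varepsilon}W_n^\lambda\,\pi(d\lambda)=\pi(\{0<|\lambda|<\varepsilon\}).
$$

Letting $\varepsilon\downarrow0$ gives $R_\infty=0$ almost surely. ∎

## References

[1] H. Wang, S. Agrawal and A. Ramdas, *Almost sure null bankruptcy of testing-by-betting strategies*, COLT 2026. arXiv:2602.08888.

[2] J. Jacod, *Calcul stochastique et problèmes de martingales*, Lecture Notes in Mathematics 714, Springer, 1979. Corollaires 8.17 and 8.18, as cited in [3].

[3] R. L. Schilling and Z. Vondraček, *Absolute continuity and singularity of probability measures induced by a purely discontinuous Girsanov transform of a stable process*. arXiv:1403.7364.

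[4] B. Chikvinidze, *Remark on right continuous exponential martingales*. arXiv:2203.03628.

[5] A. Ramdas, J. Ruf, M. Larsson and W. Koolen, *Admissible anytime-valid sequential inference must rely on nonnegative martingales*. arXiv:2009.03167.

[6] S. Kakutani, *On equivalence of infinite product measures*, Annals of Mathematics 49 (1948), 214–224.

[7] D. Williams, *Probability with Martingales*, Cambridge University Press, 1991.

[8] A. Matsumoto and K. Yano, *On a zero-one law for the norm process of transient random walk*. arXiv:0907.2588.

[9] I. Waudby-Smith and A. Ramdas, *Estimating means of bounded random variables by betting*, Journal of the Royal Statistical Society, Series B 86 (2024), 1–27.
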